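\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newenvironment{ex}{\begin{exa}}{\hfill$\lozenge$\end{exa}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}
\title[Real-rooted $h$-polynomials for $G/P$]{Real-rooted $h$-polynomials for homogeneous spaces via Kodaira vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $h$-polynomial of a flag variety $G/P$ has only simple, negative zeros, for every semisimple group $G$, every parabolic subgroup $P$ and every ample line bundle. In particular, the $h$-vector of the homogeneous coordinate ring is log-concave and its Hilbert function is a P\'olya frequency sequence. When the ring is Gorenstein, its $\gamma$-vector is strictly positive. We prove real-rootedness more generally for every irreducible homogeneous vector bundle without intermediate cohomology, and we show that for minuscule embeddings it characterizes these bundles. The argument does not depend on the Lie type.
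\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $G$ be a simply-connected semisimple complex algebraic group, and let $V(\la)$ be its irreducible representation of highest weight $\la\neq0$. The closed orbit in $\mathbb{P}(V(\la))$ is a flag variety $X=G/P$, and every ample line bundle on a flag variety arises from such an embedding. The homogeneous coordinate ring of $X$ is $R_\la=\bigoplus_{n\ge0}V(n\la)^*$. With $d=\dim X$, its \emph{$h$-polynomial} is defined by
\[
\sum_{n\ge0}\dim V(n\la)\,t^n=\frac{h_\la(t)}{(1-t)^{d+1}}.
\]

Which graded rings have a unimodal, log-concave or real-rooted $h$-polynomial is a long-standing question, see \cite{Stanley,Brenti94}. Reiner and Welker \cite{RW} studied it for Koszul algebras, as a common setting for the Neggers--Stanley and Charney--Davis conjectures. The rings $R_\la$ are Koszul normal Cohen--Macaulay domains \cite{BK}, but these properties do not imply real-rootedness. It fails for some Hibi rings \cite{Stembridge}, and it also fails for the face rings of some flag spheres, which are Koszul and Gorenstein \cite{Gal}.

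Several cases of the question are known for $R_\la$. When $\la$ is minuscule, $h_\la$ is the Eulerian polynomial of a minuscule poset \cite{Proctor}, and it is real-rooted by the work of Brenti \cite{Brenti89}. Real-rootedness passes to Segre products by a theorem of Wagner \cite{Wagner}. It also holds once $\la$ is replaced by a sufficiently large multiple, by general results on Veronese subrings \cite{BW,Jochemko}. Formulas for $h_\la$ in all types are given in \cite{GW}. To our knowledge, the zeros have not been determined for an arbitrary embedding. Our main result treats all of them.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:flag}]
For every $G$ and every dominant weight $\la\neq0$, all zeros of $h_\la$ are real, negative and simple. The same holds for the $h$-polynomial of every irreducible homogeneous vector bundle on $X\subset\mathbb{P}(V(\la))$ that is arithmetically Cohen--Macaulay.
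\end{thm}

This settles the log-concavity, P\'olya frequency and Charney--Davis properties for the rings $R_\la$.

\begin{thm}[Corollaries \ref{cor:PF} and \ref{cor:gamma}]
The coefficients of $h_\la$ are positive and strictly log-concave, and $(\dim V(n\la))_{n\ge0}$ is a P\'olya frequency sequence. If the anticanonical class of $X$ is an integer multiple of the hyperplane class, then every entry of the $\gamma$-vector of $h_\la$ is positive.
\end{thm}

For minuscule embeddings we also obtain a converse.

\begin{thm}[Theorem \ref{thm:minuscule}]
If $\la$ is minuscule, an irreducible homogeneous vector bundle on $X$ is arithmetically Cohen--Macaulay if and only if all zeros of its $h$-polynomial are real and negative.
\end{thm}

The proof is short and combines two known tools. The first is a criterion of Brenti \cite[Chapter 4]{Brenti89}, which applies to a Hilbert polynomial with real negative zeros provided that every negative integer above its smallest zero is also a zero. The Weyl dimension formula shows that the zeros are real, but for general $\la$ they are fractions with varying denominators, and the condition on integers is not visible from the formula. The second tool is the description of intermediate cohomology by Bott's theorem. It was used to classify the arithmetically Cohen--Macaulay homogeneous bundles on Grassmannians in \cite{CMR} and on isotropic Grassmannians in \cite{DFR}. Our observation is that Brenti's hypothesis is exactly the absence of intermediate cohomology. For the structure sheaf it is therefore supplied by the Kodaira vanishing theorem, for any $G/P$ and any polarization.

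We use the product formula for the Hilbert polynomial in an essential way. The corresponding question for Schubert varieties is not settled here.

In Section \ref{sec:prelim} we fix notation and state the classical theorems that we use. In Section \ref{sec:zeros} we locate the zeros of the Hilbert polynomial and prove the main theorem. In Section \ref{sec:conseq} we derive the inequalities for the coefficients and prove the converse in the minuscule case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
We write $\Phi^+$ for the set of positive roots of $G$, $\rho$ for their half-sum, and $\varpi_i$ for the fundamental weights. We fix a dominant integral weight $\la\neq0$ and set
\[
\Phi_\la=\{\al\in\Phi^+\mid\pair{\la}{\al}>0\},\qquad d=\#\Phi_\la.
\]
The roots in $\Phi^+\setminus\Phi_\la$ are the positive roots of a Levi subgroup of $P$, and $X=G/P$ has dimension $d$. We call $\la$ \emph{minuscule} if $\pair{\la}{\al}=1$ for all $\al\in\Phi_\la$.

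The irreducible homogeneous vector bundles $E_\mu$ on $X$ are indexed by the integral weights $\mu$ that are dominant for the Levi subgroup. We choose the indexing so that $H^0(X,E_\mu)=V(\mu)^*$ when $\mu$ is dominant for $G$. Then $L=E_\la$ is the hyperplane bundle and $E_\mu\otimes L^n=E_{\mu+n\la}$.

\begin{df}
The bundle $E_\mu$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $H^i(X,E_\mu\otimes L^n)=0$ for all $0<i<d$ and all $n\in\Z$. It is \emph{normalized} if $\mu$ is dominant for $G$ and $\mu-\la$ is not.
\end{df}

Every $E_\mu$ has exactly one normalized twist, and twisting does not affect the ACM property. From now on $E_\mu$ is assumed to be normalized. Note that the structure sheaf $E_0$ is normalized.

\subsection{Hilbert polynomials}
For $\al\in\Phi_\la$ we define the positive rational number
\begin{equation}\label{eq:r}
r_\al=\frac{\pair{\mu+\rho}{\al}}{\pair{\la}{\al}},
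\qquad\text{and we set}\qquad
m=\Bigl\lfloor\max_{\al\in\Phi_\la}r_\al\Bigr\rfloor.
\end{equation}
By the Weyl dimension formula, $\dim V(\mu+n\la)=p(n)$ for all $n\ge0$, where
\begin{equation}\label{eq:weyl}
p(n)=\prod_{\al\in\Phi^+}\frac{\pair{\mu+n\la+\rho}{\al}}{\pair{\rho}{\al}}=c\prod_{\al\in\Phi_\la}(n+r_\al)
\end{equation}
for a constant $c>0$. The \emph{$h$-polynomial} $h_{\la,\mu}$ of $E_\mu$, and of each of its twists, is defined by
\begin{equation}\label{eq:h}
\sum_{n\ge0}p(n)\,t^n=\frac{h_{\la,\mu}(t)}{(1-t)^{d+1}}.
\end{equation}
Thus $h_\la=h_{\la,0}$. As $p$ is a polynomial of degree $d$, we may write $h_{\la,\mu}=\sum_{i=0}^dh_it^i$, and \eqref{eq:h} is equivalent to the polynomial identity
\begin{equation}\label{eq:binomial}
p(n)=\sum_{i=0}^dh_i\binom{n+d-i}{d}.
\end{equation}

\subsection{Cohomology of homogeneous bundles}
We need the following two classical theorems.

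\begin{thm}[Bott \cite{Bott}]\label{thm:bott}
Let $\nu$ be an integral weight that is dominant for the Levi subgroup of $P$. If $\pair{\nu+\rho}{\al}=0$ for some root $\al$, then all cohomology groups of $E_\nu$ vanish. Otherwise $H^i(X,E_\nu)\neq0$ for exactly one $i$, namely
\[
i=\#\{\al\in\Phi^+\mid\pair{\nu+\rho}{\al}<0\}.
\]
\end{thm}

\begin{thm}[Kodaira \cite{Kodaira}]\label{thm:kodaira}
If $L$ is an ample line bundle on a smooth complex projective variety $X$, then $H^i(X,L^{-j})=0$ for all $j\ge1$ and $i<\dim X$.
\end{thm}

\section{The zeros of the $h$-polynomial}\label{sec:zeros}
In this section we prove our main result.

\begin{thm}\label{thm:main}
If $E_\mu$ is ACM, then $h_{\la,\mu}$ has degree $d-m$ and has $d-m$ distinct negative zeros.
\end{thm}

\begin{cor}\label{cor:flag}
For every dominant $\la\neq0$, all zeros of $h_\la$ are negative and simple, and
\[
\deg h_\la=d-\Bigl\lfloor\max_{\al\in\Phi_\la}\frac{\pair{\rho}{\al}}{\pair{\la}{\al}}\Bigr\rfloor.
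\]
\end{cor}

\subsection{The integer zeros of the Hilbert polynomial}
We first express the ACM property in terms of the numbers $r_\al$. This extends the criteria of \cite{CMR,DFR} to an arbitrary polarization.

\begin{lem}\label{lem:ACM}
The bundle $E_\mu$ is ACM if and only if each of the integers $1,\ldots,m$ occurs among the numbers $r_\al$, $\al\in\Phi_\la$.
\end{lem}
\begin{proof}
For $n\ge0$ the weight $\mu+n\la$ is dominant, so $E_\mu\otimes L^n$ has no higher cohomology by Theorem \ref{thm:bott}. It remains to consider $\nu=\mu-j\la$ for $j\ge1$. We have
\[
\pair{\nu+\rho}{\al}=
\begin{cases}
\pair{\la}{\al}\,(r_\al-j)&\text{if }\al\in\Phi_\la,\\
\pair{\mu+\rho}{\al}>0&\text{if }\al\in\Phi^+\setminus\Phi_\la.
\end{cases}
\]
If $j$ is one of the $r_\al$, then $E_\nu$ has no cohomology. If it is not, then $E_\nu$ has nonzero cohomology exactly in degree
\[
i(j)=\#\{\al\in\Phi_\la\mid r_\al<j\}.
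\]
In the second case $i(j)\neq0$. Indeed, otherwise $\nu+\rho$ would be strictly dominant, so that $\nu$ and $\mu-\la=\nu+(j-1)\la$ would be dominant, contrary to the normalization.

Hence $E_\mu$ is ACM if and only if $i(j)=d$ for every positive integer $j$ that is not among the $r_\al$. For such $j$, the equality $i(j)=d$ means that $j>\max_\al r_\al$, or equivalently that $j>m$.
\end{proof}

\begin{prop}\label{prop:structure}
The structure sheaf $E_0$ is ACM.
\end{prop}
\begin{proof}
For $n\ge0$ the bundle $L^n$ has no higher cohomology by Theorem \ref{thm:bott}. For $n<0$ it has no cohomology below degree $d$ by Theorem \ref{thm:kodaira}.
\end{proof}

\subsection{Multiplication by a linear factor}
Multiplying the $n$th coefficient of a power series by $n+r$ amounts to applying the operator $t\frac{d}{dt}+r$. The next lemma describes the effect on the numerator. It yields the case of Brenti's criterion that we need, and we include the proof because we also want the zeros to be simple.

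\begin{lem}\label{lem:step}
Let $f$ be a real polynomial of degree $e\ge0$ with $f(0)>0$ and with $e$ distinct negative zeros. Let $k$ be a positive integer and let $0<r<k$. Then
\[
\Bigl(t\frac{d}{dt}+r\Bigr)\frac{f(t)}{(1-t)^{k+e}}=\frac{g(t)}{(1-t)^{k+e+1}},
\]
where $g$ is a real polynomial of degree $e+1$ with $g(0)>0$ and with $e+1$ distinct negative zeros.
\end{lem}
\begin{proof}
Differentiating gives
\begin{equation}\label{eq:g}
g(t)=t(1-t)f'(t)+\bigl(r+(k+e-r)t\bigr)f(t).
\end{equation}
The leading coefficient $f_e$ of $f$ is positive, because $f(0)>0$ and all zeros of $f$ are negative. The coefficient of $t^{e+1}$ in $g$ is
\[
-ef_e+(k+e-r)f_e=(k-r)f_e>0.
\]
So $g$ has degree $e+1$, and $g(t)$ has sign $(-1)^{e+1}$ for $t\ll0$.

Let $t_e<\cdots<t_1$ be the zeros of $f$, and put $t_0=0$. We have $g(t_0)=rf(0)>0$. For $1\le i\le e$ the derivative $f'(t_i)$ has sign $(-1)^{i-1}$, and $t_i(1-t_i)<0$. By \eqref{eq:g}, $g(t_i)$ has sign $(-1)^i$. Therefore $g$ has a zero in each of the $e+1$ disjoint intervals
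\[
(-\infty,t_e),\quad(t_e,t_{e-1}),\quad\ldots,\quad(t_1,t_0).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:ACM}, we can list the $d$ numbers $r_\al$, with multiplicities, as
\[
1,2,\ldots,m,\ s_1,\ldots,s_{d-m}.
\]
By \eqref{eq:r}, we have $0<s_i<m+1$ for all $i$. For $0\le e\le d-m$, define $f^{(e)}$ by
\[
\sum_{n\ge0}(n+1)\cdots(n+m)\,(n+s_1)\cdots(n+s_e)\,t^n=\frac{f^{(e)}(t)}{(1-t)^{m+1+e}}.
\]
For $e=0$ the left-hand side is $m!/(1-t)^{m+1}$, so $f^{(0)}=m!$ is a positive constant. The series for $e+1$ is obtained from the series for $e$ by applying $t\frac{d}{dt}+s_{e+1}$. Lemma \ref{lem:step}, with $k=m+1$ at every step, shows by induction that $f^{(e)}$ has degree $e$, is positive at $0$, and has $e$ distinct negative zeros. Finally, $h_{\la,\mu}=c\,f^{(d-m)}$ by \eqref{eq:weyl} and \eqref{eq:h}.
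\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flag}]
Combine Theorem \ref{thm:main} for $\mu=0$ with Proposition \ref{prop:structure}.
\end{proof}

\begin{ex}
Let $G$ be of type $G_2$, let $\la$ be the highest root and let $\mu=0$. Then $d=5$, and the numbers $r_\al$ are
\[
1,\quad\tfrac43,\quad\tfrac32,\quad\tfrac53,\quad2.
\]
Thus $m=2$, and the three fractions are the $s_i$ of the proof. We obtain
\[
h_\la=1+8t+8t^2+t^3=(1+t)(1+7t+t^2),
\]
whose zeros are $-1$ and $\frac12(-7\pm3\sqrt5)$.
\end{ex}

\section{Log-concavity, $\gamma$-vectors, and a converse}\label{sec:conseq}

\subsection{Inequalities for the coefficients}
A sequence $(a_n)_{n\ge0}$ is a \emph{P\'olya frequency sequence} if all minors of the Toeplitz matrix $(a_{i-j})_{i,j\ge0}$ are nonnegative, where $a_n=0$ for $n<0$.

\begin{cor}\label{cor:PF}
Suppose that $E_\mu$ is ACM, for instance that $\mu=0$, and put $e=d-m$. Then $h_0,\ldots,h_e$ are positive and
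\[
h_i^2\ge\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{e-i}\Bigr)h_{i-1}h_{i+1}\qquad\text{for }0<i<e.
\]
Moreover, $(\dim V(\mu+n\la))_{n\ge0}$ is a P\'olya frequency sequence.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, we have $h_{\la,\mu}=h_0\prod_{i=1}^e(1+u_it)$ with $u_i>0$ and $h_0=\dim V(\mu)$. Hence the coefficients are positive, and the displayed inequalities are Newton's inequalities.

The series \eqref{eq:h} is a positive multiple of a product of factors $1+u_it$ and $1/(1-t)$. The Toeplitz matrix of each factor has nonnegative minors. The Toeplitz matrix of a product of series is the product of their Toeplitz matrices, so the last claim follows from the Cauchy--Binet formula.
\end{proof}

\begin{rem}
For each reduced expression of the longest element of the Weyl group, the string polytope of $\la$ has exactly $\dim V(n\la)$ lattice points in its $n$th dilate \cite{Littelmann,BZ}. Corollary \ref{cor:flag} therefore says that the Ehrhart series of every string polytope, written with denominator $(1-t)^{d+1}$, has a real-rooted numerator.
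\end{rem}

\subsection{The Gorenstein case}
A polynomial $h$ of degree $e$ with $t^eh(1/t)=h(t)$ has a unique expansion
\[
h(t)=\sum_{i=0}^{\lfloor e/2\rfloor}\gamma_i\,t^i(1+t)^{e-2i},
\]
and $(\gamma_i)$ is called its \emph{$\gamma$-vector}. The deduction of $\gamma$-positivity from real-rootedness is standard, see \cite{Gal}. Here the simplicity of the zeros makes the inequalities strict.

\begin{cor}\label{cor:gamma}
Suppose that the canonical bundle of $X$ is $L^{-k}$ for a positive integer $k$. Then $h_\la$ is palindromic of degree $e=d+1-k$, and $\gamma_i>0$ for $0\le i\le\lfloor e/2\rfloor$. In particular, if $e$ is even, the strict Charney--Davis inequality $(-1)^{e/2}h_\la(-1)>0$ holds.
\end{cor}
\begin{proof}
The polynomials $p(n)$ and $\chi(X,L^n)$ agree for $n\ge0$, so they are equal. Serre duality gives
\begin{equation}\label{eq:serre}
p(-k-n)=(-1)^dp(n).
\end{equation}
Thus the multiset of the $r_\al$ is stable under $r\mapsto k-r$. As all $r_\al$ are positive, they are all smaller than $k$. For $0<j<k$ we have $H^d(X,L^{-j})=H^0(X,L^{j-k})^*=0$, so $p(-j)=0$ by Theorem \ref{thm:kodaira}. It follows that $m=k-1$ and that $h_\la$ has degree $e=d+1-k$.

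Since $\binom{-k-n+d-i}{d}=(-1)^d\binom{n+d-(e-i)}{d}$, substituting \eqref{eq:binomial} into \eqref{eq:serre} gives $h_i=h_{e-i}$. Hence the zeros of $h_\la$ other than $-1$ come in pairs $-u,-1/u$ with $u>1$. All zeros are simple, so there are exactly $\lfloor e/2\rfloor$ such pairs, and $-1$ is a zero only when $e$ is odd. As $h_\la(0)=1$, each pair contributes the factor
\[
(1+ut)(1+u^{-1}t)=(1+t)^2+(u+u^{-1}-2)\,t.
\]
Therefore $\gamma_i$ is the $i$th elementary symmetric function of the $\lfloor e/2\rfloor$ positive numbers $u+u^{-1}-2$. For even $e$ we have $(-1)^{e/2}h_\la(-1)=\gamma_{e/2}$.
\end{proof}

\subsection{Minuscule embeddings}
When $\la$ is minuscule, all zeros of the Hilbert polynomial are integers. In this case the ACM property can be read off from the $h$-polynomial.

\begin{thm}\label{thm:minuscule}
Let $\la$ be minuscule. The following are equivalent:
\begin{enumerate}
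\item $E_\mu$ is ACM;
\item all zeros of $h_{\la,\mu}$ are real and negative;
\item all coefficients of $h_{\la,\mu}$ are nonnegative.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:main} shows that (1) implies (2), and (2) implies (3) because $h_0>0$. Assume (3). Evaluating \eqref{eq:binomial} at $n=-j$ for an integer $j\ge1$ gives
\[
(-1)^dp(-j)=\sum_{i=0}^dh_i\binom{i+j-1}{d},
\]
which is nonnegative and nondecreasing in $j$. Since $\la$ is minuscule, all $r_\al$ are integers, so $m$ is one of them and $p(-m)=0$. It follows that $p(-j)=0$ for all $1\le j\le m$. By \eqref{eq:weyl} and Lemma \ref{lem:ACM}, the bundle $E_\mu$ is ACM.
\end{proof}

\begin{ex}
Let $G=\mathrm{SL}_3$, $\la=\varpi_1$ and $\mu=a\varpi_2$ with $a\ge0$, so that $X=\mathbb{P}^2$. The numbers $r_\al$ are $1$ and $a+2$, and
\[
h_{\la,\mu}=\tfrac12(a+1)\bigl((a+2)-at\bigr).
\]
For $a\ge1$ the integer $2$ is missing from the $r_\al$ and $h_{\la,\mu}$ has a positive zero. So the ACM hypothesis in Theorem \ref{thm:main} cannot be dropped.
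\end{ex}

\end{document}
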